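\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathscr{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title[On product recurrence and distality]{On piecewise syndetic product recurrence and distality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Oprocha and Zhang that a point is distal as soon as it is recurrent in pair with every piecewise syndetically recurrent point. The inductive construction of the earlier proofs is replaced by a pair consisting of a minimal point and a sequence of zeros and ones defined in a single step. The only dynamical tool is the description of minimal points by syndetic return times. We then deduce all the characterizations of distality obtained by Oprocha and Zhang.
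\end{abstract}

\maketitle

\section{Introduction}

Furstenberg showed that distality of a point can be read off from its behavior in products \cite[Theorem~9.11]{Fur}. A point $x$ is distal exactly when $(x,y)$ is recurrent for all recurrent points $y$, and also exactly when $(x,y)$ is minimal for all minimal points $y$. Auslander and Furstenberg \cite{AF} asked whether it is enough that $(x,y)$ be recurrent for all minimal $y$. It is not. Haddad and Ott \cite{HO} proved that every point with dense orbit in the full shift has this property, and Glasner and Weiss \cite{GW} later found counterexamples in a minimal system.

Dong, Shao and Ye \cite{DSY} considered two intermediate conditions, $\F_{ps}$-PR and $\F_{pubd}$-PR, in which the sets of return times of $y$ are required to be piecewise syndetic or to have positive upper Banach density. They proved that $\F_{ps}$-PR points are minimal and asked whether the two conditions differ from distality. Oprocha and Zhang \cite[Section~3]{OZ} showed that they do not, and extended Furstenberg's list of characterizations accordingly.

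The difficulty is to produce a piecewise syndetically recurrent point whose returns to some neighborhood lie in a prescribed set, namely the intersection of a thick set with a set of return times of a minimal point. In \cite{OZ} this point is the limit of an inductively defined sequence of points of the full shift. Li, Liang and Yang \cite{LLY} carried out an inductive construction for all quasi-central sets, and extended the theorem to countable groups. The most direct version we know is due to Wu \cite[Lemma~3.1]{Wu}, whose construction also controls entropy. Starting from a minimal point of the shift, Wu fixes a family of disjoint intervals, fills them recursively, and checks by induction that the ones fall in the prescribed set. In all three constructions a sequence is made recurrent by copying its own initial blocks, and each copy has to be shown compatible with the prescribed set.

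The present paper removes both the copying and the compatibility check. First, we keep the minimal point $y$ as a coordinate, and look for a test point of the form $(y,w)$ with $w$ in the full shift. The returns of this pair are automatically returns of $y$. Thus $y$ needs no symbolic coding, and $w$ may be arbitrary on the thick set. Second, we use this freedom to write \emph{every} finite word into $w$. The initial blocks of $w$ are then repeated without our having to know what they are. Applying this to the complement of a set of return times of $(x,y)$ gives the theorem at once, and the minimality of $x$, which \cite{OZ} takes from \cite{DSY}, comes out as a special case.

The remaining ingredients are not new. The arrangement of the intervals on which we write follows \cite{OZ,Wu}, and separated sets of times play a similar role in the work on Bernoulli disjointness \cite{GTWZ,Zuc}. Pairs formed by a minimal point and a point with dense orbit in the shift are those studied in \cite{HO}. Passing to the thick complement of a set of return times is the argument of \cite[Theorem~3.4]{DSY}, which we apply to a pair instead of a single point.

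\section{Preliminaries}

We write $\N=\set{1,2,\dots}$ and $\N_0=\N\cup\set{0}$. All intervals are intervals of integers. For $A\subset\N$ and $s\in\N_0$ let $A-s=\set{n\in\N : n+s\in A}$. The \emph{IP-set} generated by a sequence $p_1,p_2,\dots$ in $\N$ consists of all sums $p_{i_1}+\dots+p_{i_k}$ with $k\geq1$ and $i_1<\dots<i_k$.

\subsection{Dynamical systems}
A \emph{system} $(X,f)$ is a continuous self-map $f$ of a compact metric space $(X,d)$. Neighborhoods are always open. For $x\in X$ and $U\subset X$ put
$$
N(x,U)=\set{n\in\N : f^n(x)\in U}.
$$
The map will be clear from the context, and on a product of systems it acts coordinatewise. The point $x$ is \emph{recurrent} if $N(x,U)$ is non-empty for all neighborhoods $U$ of $x$, in which case all these sets are infinite. It is \emph{minimal} if it belongs to a minimal set, that is, to a non-empty closed invariant set containing no smaller such set. Points $x,x'$ are \emph{proximal} if $\liminf_n d(f^n(x),f^n(x'))=0$, and $x$ is \emph{distal} if no point $x'\neq x$ of its orbit closure is proximal to $x$.

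Let $\Sigma=\set{0,1}^{\N_0}$ with the left shift. For a non-empty finite word $u$, the cylinder $[u]$ is the set of sequences beginning with $u$.

\subsection{Families of sets and recurrence in pairs}
A subset of $\N$ is \emph{thick} if it contains arbitrarily long intervals, and \emph{syndetic} if its complement is not thick, that is, if it is infinite and has bounded gaps. We use the classical fact that \emph{$x$ is minimal if and only if $N(x,U)$ is syndetic for every neighborhood $U$ of $x$} \cite[Theorems~1.15 and~1.17]{Fur}.

If $T$ is thick, then so is $\set{n : [n,n+\ell)\subset T}$ for each $\ell\in\N$. Moreover, $T$ contains infinitely many pairwise disjoint thick sets: take pairwise disjoint intervals in $T$ of lengths $1,2,3,\dots$ and distribute them among infinitely many infinite classes.

A set is \emph{piecewise syndetic} if it contains (equivalently, equals) the intersection of a syndetic set and a thick set. A set $A$ has \emph{positive upper Banach density} if $\limsup_{\ell\to\infty}\max_n \#(A\cap[n,n+\ell))/\ell>0$. The piecewise syndetic sets, the sets of positive upper Banach density and the infinite sets form, respectively, the families
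$$
\F_{ps}\subset\F_{pubd}\subset\F_{inf}.
$$
Let $\F$ be one of them. A point $y$ is \emph{$\F$-recurrent} if $N(y,V)\in\F$ for all neighborhoods $V$ of $y$. A point $x$ is \emph{$\F$-PR} if $(x,y)$ is recurrent whenever $y$ is an $\F$-recurrent point of some system. In particular, $\F_{inf}$-PR is the usual product recurrence.

\section{Product recurrence and distal points}

We begin with the construction of the test point.

\begin{lem}\label{lem:test}
Let $y$ be a minimal point of a system $(Y,g)$ and let $T\subset\N$ be thick. Then there is $w\in[1]\subset\Sigma$ such that $N(w,[1])\subset T$ and $(y,w)$ is $\F_{ps}$-recurrent in $Y\times\Sigma$.
\end{lem}

\begin{proof}
List as $(V_i,u_i)$, $i\in\N$, all pairs consisting of an open ball of rational radius centered at $y$ and a non-empty finite word over $\set{0,1}$. Let $\ell_i$ be the length of $u_i$, and let $S_i$ consist of every $\ell_i$-th element of the syndetic set $N(y,V_i)$. Then $S_i$ is syndetic and its elements are at least $\ell_i$ apart. Choose pairwise disjoint thick sets $T_1,T_2,\ldots\subset T$ and put
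$$
P_i=S_i\cap\set{n : [n,n+\ell_i)\subset T_i}\in\F_{ps}.
$$
The intervals $[n,n+\ell_i)$, where $i\in\N$ and $n\in P_i$, lie in $T$. They are pairwise disjoint, by the spacing of $S_i$ when they have the same index $i$, and by the disjointness of the sets $T_i$ otherwise.

Define $w$ by writing $u_i$ on $[n,n+\ell_i)$ for all $i\in\N$ and $n\in P_i$, the symbol $1$ at position $0$, and the symbol $0$ everywhere else. Then $w\in[1]$, $N(w,[1])\subset T$, and
$$
P_i\subset N\bigl((y,w),V_i\times[u_i]\bigr)\qquad\text{for every } i\in\N.
$$
Every neighborhood of $(y,w)$ contains one of the sets $V_i\times[u_i]$, so $(y,w)$ is $\F_{ps}$-recurrent.
\end{proof}

This is all that is needed for the main theorem of \cite{OZ}.

\begin{thm}\label{thm:main}
Every $\F_{ps}$-PR point is distal.
\end{thm}

\begin{proof}
Let $x$ be an $\F_{ps}$-PR point of $(X,f)$. We first show that
\begin{equation}\tag{$*$}\label{star}
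(x,y)\text{ is minimal for every minimal point $y$ of every system.}
\end{equation}
If this fails for some $y$, then there are neighborhoods $U$ of $x$ and $V$ of $y$ for which
$$
T=\N\setminus N\bigl((x,y),U\times V\bigr)
$$
is thick. Take $w$ from Lemma~\ref{lem:test}. Since $(y,w)$ is $\F_{ps}$-recurrent, the point $(x,y,w)$ is recurrent, so it returns to its neighborhood $U\times V\times[1]$ at some time $n\in\N$. The first two coordinates give $n\notin T$ and the third gives $n\in T$. This contradiction proves \eqref{star}.

The passage from \eqref{star} to distality is standard. Applying \eqref{star} to the one-point system, we see that $x$ is minimal. Let $x'$ be a point of the orbit closure of $x$ which is proximal to $x$. Then $x'$ is minimal, so by \eqref{star} the pair $(x,x')$ lies in a minimal set $M\subset X\times X$. By proximality and compactness, $M$ meets the diagonal. The diagonal is closed and invariant, so it contains $M$, and hence $x'=x$.
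\end{proof}

We turn to the full list of characterizations in \cite{OZ}. What remains is the opposite direction, in which distality is assumed. For this we quote one classical result. Its proof uses idempotents or Hindman's theorem, neither of which was needed above.

\begin{thm}[{\cite[Theorem~9.11]{Fur}}]\label{thm:IP}
If $x$ is distal and $U$ is a neighborhood of $x$, then $N(x,U)$ meets every IP-set.
\end{thm}

We also need the following property of each $\F\in\set{\F_{ps},\F_{pubd},\F_{inf}}$:
\begin{equation}\tag{$**$}\label{small}
\text{if $R\notin\F$ and $F\subset\N_0$ is finite, then }\bigcup_{s\in F}(R-s)\notin\F.
\end{equation}
It holds because $A\in\F$ implies $A+s\in\F$, and $A\cup B\in\F$ implies that $A\in\F$ or $B\in\F$. Only the last statement for $\F_{ps}$ is not immediate, and we recall its well-known proof. Let $A\cup B=S\cap T$ with $S$ syndetic and $T$ thick, and put $S'=A\cup(S\setminus T)$. If $S'$ is syndetic, then $A=S'\cap T$ is piecewise syndetic. If not, then $B\supset S\cap(\N\setminus S')$ is piecewise syndetic.

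\begin{thm}\label{thm:all}
For a point $x$ of a system $(X,f)$ the conditions below are equivalent, where $y$ ranges over points of arbitrary systems:
\begin{enumerate}[(1)]
\item $x$ is distal;
\item $(x,y)$ is recurrent whenever $y$ is recurrent;
\item $(x,y)$ is $\F_{pubd}$-recurrent whenever $y$ is $\F_{pubd}$-recurrent;
\item $(x,y)$ is $\F_{ps}$-recurrent whenever $y$ is $\F_{ps}$-recurrent;
\item $(x,y)$ is minimal whenever $y$ is minimal;
\item $x$ is $\F_{pubd}$-PR;
\item $x$ is $\F_{ps}$-PR.
\end{enumerate}
\end{thm}

\begin{proof}
The implications $(2)\Rightarrow(6)$, $(3)\Rightarrow(6)\Rightarrow(7)$ and $(4)\Rightarrow(7)$ follow from the definitions. The two paragraphs of the proof of Theorem~\ref{thm:main} give $(7)\Rightarrow(5)$ and $(5)\Rightarrow(1)$.

We derive (2), (3) and (4) from (1) together, by adapting the usual construction of an IP-set of return times \cite[Theorem~2.17]{Fur}. Let $x$ be distal, let $\F$ be any of the three families, and let $y$ be an $\F$-recurrent point of $(Y,g)$. Suppose that
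$$
R=N(x,U)\cap N(y,V)\notin\F
$$
for some neighborhoods $U$ of $x$ and $V$ of $y$. The set $A=N(y,V)\setminus R$ is disjoint from $N(x,U)$, so we will contradict Theorem~\ref{thm:IP} if we find an IP-set in $A$.

Assume that $k\geq0$ and that $p_1,\dots,p_k$ have been chosen so that all their sums over non-empty sets of indices lie in $A$. Let $F$ consist of these sums and $0$. Then $V'=\bigcap_{s\in F}g^{-s}(V)$ is a neighborhood of $y$, so $N(y,V')\in\F$. By \eqref{small} we can choose
$$
p_{k+1}\in N(y,V')\setminus\bigcup_{s\in F}(R-s).
$$
Then $p_{k+1}+s\in A$ for all $s\in F$, which is the assumption for $k+1$. Thus $A$ contains the IP-set generated by $p_1,p_2,\dots$.
\end{proof}

The implications from (1) to (2), (3) and (4) are known for more general families; see \cite[Theorem~1.7]{LLY} and \cite[Theorem~2.3]{LRY}.

\begin{rem}
Lemma~\ref{lem:test} also gives the main lemma of \cite[Section~3]{OZ}. For any neighborhood $V$ of $y$, the $\F_{ps}$-recurrent point $z=(y,w)$ satisfies $N(z,V\times[1])\subset N(y,V)\cap T$, and minimal points are dense in the orbit closure of $z$ by \cite[Lemma~2.1]{HY}. On the other hand, $w$ contains every word, so this orbit closure always has positive entropy. Product recurrence with respect to systems of zero entropy therefore calls for a finer construction, such as the one in \cite{Wu}.
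\end{rem}

\end{document}
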